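\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Si}{\Sigma}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\K}{\mathcal K}

\title{\bf The Codazzi Equation and an Osgood Criterion for Hopf's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far ellipticity may degenerate at the umbilical points in Hopf's theorem for Codazzi pairs. The threshold is the divergence of an Osgood integral. In particular, a Weingarten relation $c-k_2=f(k_1-c)$, with $f$ an increasing homeomorphism, forces every Codazzi pair on the sphere to be totally umbilical if and only if $\int_0dt/f$ and $\int_0dt/f^{-1}$ both diverge. The second fundamental form is only assumed continuous, so the results apply to $C^2$ surfaces in $\R^3$, $\mathbb S^3$ and $\mathbb H^3$.
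\end{abstract}

\section{Introduction}

A Riemannian metric $I$ and a quadratic form $II=I(S\,\cdot,\cdot)$ on a surface $\Si$ make up a \emph{Codazzi pair} when
\begin{equation}\label{codazzi}
\nabla_XSY-\nabla_YSX-S[X,Y]=0
\end{equation}
for all vector fields $X,Y$. The fundamental forms of a surface in a space form are the basic example. Aledo, Espinar and G\'alvez \cite[Theorem 1]{AEG} proved that a smooth Codazzi pair on a sphere is totally umbilical if its mean and extrinsic curvatures satisfy a smooth relation $W(H,K)=0$ with $W_x(t,t^2)+2tW_y(t,t^2)\ne0$. This is an abstract form of theorems of Hopf \cite{Ho}, Chern \cite{Ch}, Hartman and Wintner \cite{HW} and Bryant \cite{Br}.

Let $k_1\ge k_2$ be the principal curvatures. Near an umbilical point with $k_1=k_2=c$, put
\begin{equation}\label{ab}
a=k_1-c,\qquad b=c-k_2 .
\end{equation}
The condition on $W$ implies that $a,b\geq0$ and that $a/b$ tends to $1$. For $C^\infty$ spheres in $\R^3$, G\'alvez and Mira \cite{GM1} treated all elliptic Weingarten relations. G\'alvez, Mira and Tassi \cite{GMT} then showed that it suffices for $a/b$ to stay between two positive constants, which is the strongest result of this kind known to us. They also constructed smooth non-round spheres with $a,b>0$ at all non-umbilical points, so some restriction on $a/b$ is needed.

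Our aim is to find the exact restriction. We obtain the following.
\begin{enumerate}
\item Hopf's theorem holds for Codazzi pairs with continuous $II$ whenever $a,b\ge0$ and $\max(a,b)\le\omega(\min(a,b))$ near the umbilical points, where $\omega$ is nondecreasing and $\int_0dt/\omega(t)=\infty$. For instance, $\omega(t)=t\log(1/t)$ is allowed.
\item For every nondecreasing $\omega(t)\ge t$ with convergent integral there is a smooth embedded counterexample in $\R^3$.
\item The monotone Weingarten relations for which Hopf's theorem holds are completely characterized. For any such relation, without further assumptions, the umbilical set of a sphere has positive area.
\end{enumerate}

The paper is arranged as follows. In Section \ref{s2} we state the main theorem, which also bounds the index of the umbilical set in any genus, and we reduce it to an integral inequality. Section \ref{s3} contains the analytic tool, an estimate for almost holomorphic differentials that is uniform as the conformal structure degenerates. It takes the place of the similarity principle used in \cite{AEG} and of the Bers--Nirenberg representation \cite{BN} used in \cite{GMT}. In Section \ref{s4} we prove the integral inequality.

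Section \ref{s5} is devoted to applications and sharpness. There we also bound $a$ and $b$ by two different functions $\omega_1,\omega_2$. Rotational examples suggest that a separate integral condition on each should suffice. We show that it does not, and that the correct condition concerns $\omega_1+\omega_2$.

\section{Codazzi pairs and the Osgood condition}\label{s2}

All surfaces are oriented. We regard $S$ as a $1$-form with values in $T\Si$, so that \eqref{codazzi} reads $d^\nabla S=0$. We call a connection \emph{admissible} if its connection forms are continuous and its distributional curvature is locally bounded.

\begin{definition}
In this paper, a Codazzi pair consists of a $C^1$ metric $I$ with admissible Levi-Civita connection and a continuous quadratic form $II$, such that $d^\nabla S=0$ in the sense of distributions.
\end{definition}

The fundamental forms of a $C^2$ immersion in a space form satisfy this definition, because the structure equations of a $C^1$ moving frame hold in the sense of distributions.

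Let $U$ be the umbilical set, that is, the zero set of the Hopf differential. If $G$ is a compact domain with $\partial G\cap U=\emptyset$, the \emph{index} of $G$, or of $G\cap U$, is $-\frac12$ times the algebraic number of zeros of the Hopf differential in $G$. It is a half-integer and is additive. It is the usual index for an isolated umbilical point, and the Euler characteristic for a closed surface.

\begin{definition}
A modulus is a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. It is an Osgood modulus if $\int_0^1dt/\omega(t)=\infty$.
\end{definition}

\begin{theorem}\label{main}
Let $(I,II)$ be a Codazzi pair on a connected surface $\Si$, with compact umbilical set $U$. Assume that for each value $c$ taken by $k_1$ on $U$ there is an Osgood modulus $\omega$ such that, with the notation \eqref{ab},
\begin{equation}\label{O}
a\ge0,\qquad b\ge0,\qquad \max(a,b)\le\omega(\min(a,b))
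\end{equation}
in a neighborhood of $\{k_1=k_2=c\}$. Then either the pair is totally umbilical, or $U$ has empty interior and every open and closed subset of $U$ has non-positive index.

In particular, if $\Si$ is a sphere then the pair is totally umbilical.
\end{theorem}

The sphere theorem of \cite{AEG} follows by taking $\omega(t)=2t$, and that of \cite{GMT} by taking $\omega(t)=Ct$. Under their stronger hypotheses those papers also prove that the umbilical points are isolated; we make no such claim. For positive slopes of the curvature diagram, see the recent work of Cheng \cite{Che}. A divergent integral of the same type characterizes the strong maximum principle in the work of Harvey and Lawson \cite{HL}.

Theorem \ref{main} follows from an inequality that involves no modulus.

\begin{theorem}\label{integral}
Let $G$ be a compact connected surface, possibly with boundary, endowed with a Codazzi pair that is not totally umbilical. Assume that, for some constant $c$, we have $a,b\ge0$ on $G$ and $a,b>0$ on $\partial G$.
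\begin{enumerate}
\item If $G$ has positive index, or if $U$ has an interior point, then
$$\liminf_{t\to0^+}\ \frac1t\int_{\{\min(a,b)<t\}}\max(a,b)\,dA>0.$$
\item If $G$ has positive index and $\{a=0\}$ has zero area, then
$$\liminf_{t\to0^+}\ \frac1t\int_{\{a<t\}}b\,dA>0.$$
\end{enumerate}
\end{theorem}

\begin{lemma}\label{osgood}
Let $x,y\ge0$ be continuous functions on $G$ with $y\le\omega(x)$ for an Osgood modulus $\omega$. Then $\liminf_{t\to0^+}t^{-1}\int_{\{x<t\}}y\,dA=0$.
\end{lemma}
\begin{proof}
Otherwise $\int_{\{0<x<t\}}y\,dA\ge\varepsilon t$ for some $\varepsilon>0$ and all $t\le t_0$. Let $w=1/\omega$ on $(0,t_0)$ and $w=0$ elsewhere. For $\lambda>0$, the set $\{w>\lambda\}$ is empty or an interval with endpoints $0$ and $t_\lambda$; we put $t_\lambda=0$ if it is empty. Hence
$$\Area(G)\ge\int_Gy\,w(x)\,dA=\int_0^\infty\!\!\int_{\{w(x)>\lambda\}}y\,dA\,d\lambda\ge\varepsilon\int_0^\infty t_\lambda\,d\lambda=\varepsilon\int_0^{t_0}\frac{dt}{\omega},$$
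which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the pair is not totally umbilical. By \eqref{O}, each set $U_c=\{k_1=k_2=c\}$ is open in $U$, so only finitely many are nonempty. It is therefore enough to consider an open and closed subset $U'$ of one $U_c$.

Choose a compact neighborhood $G$ of $U'$, with smooth or empty boundary, on which \eqref{O} holds and such that $G\cap U=U'$. By \eqref{O}, $a,b>0$ on $\partial G$. Lemma \ref{osgood} and the first part of Theorem \ref{integral} show that each component of $G$ has non-positive index and contains no interior point of $U$. The last assertion holds because a sphere has index $2$.
\end{proof}

\begin{remark}
The first limit in Theorem \ref{integral} also vanishes if $a,b>0$ off $U$ and $a/b+b/a$ is integrable there. So a sphere with this property is totally umbilical. For support functions on the round sphere, a result under integrable ellipticity ratio is due to G\'alvez and Mira \cite{GM2}, who need integrability only on a suitable open subset.
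\end{remark}

\section{Almost holomorphic differentials}\label{s3}

In this section we fix the following data:
\begin{itemize}
\item a closed connected surface $M$ of genus $\gamma$, with a smooth metric $g_0$;
\item a Hermitian line bundle $L\to M$ with $\deg L\le-2\gamma$ and an admissible unitary connection $\nabla$;
\item a compact set $F$, an open set $O\supset F$, and a number $\Lambda\ge1$.
\end{itemize}
The letter $C$ denotes positive constants that depend only on these data.

Given another metric $g$, types of forms, pointwise norms and the Hodge star refer to $g$, and $\|\cdot\|$ is the conformally invariant $L^2$ norm of $1$-forms. The symbols $dA_0$, $\Area_0$ and $\|\cdot\|_0$ denote area and the $L^2$ norm of functions or sections for $g_0$.

\begin{theorem}\label{estimate}
For each $N\ge1$ there is $\varepsilon>0$ with the following property. Let $g\ge g_0$ be a smooth metric whose eigenvalues with respect to $g_0$ have ratio at most $\Lambda$ on $O$. Let $\alpha$ be a real $1$-form vanishing off $F$, with $|\alpha|_{g_0}\le\Lambda$. Let $\theta$ be a continuous $L$-valued $1$-form such that
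$$d^\nabla\theta+i\alpha\wedge\theta=0,\qquad\|\theta^{0,1}\|\le\varepsilon,\qquad\Area_g\{|\theta^{1,0}|<1\}\le\Lambda .$$
Then there is an open set $T\subset M$ with
$$\Area_g(T)\le C,\qquad\Area_0(M\setminus T)\le C/N .$$
\end{theorem}

\begin{proof}
Since $g\ge g_0$ and $M$ has dimension two, $|d\zeta|_{g_0}dA_0\le|d\zeta|\,dA_g$ for every Lipschitz function $\zeta$. The Sobolev--Poincar\'e inequality for $g_0$ thus gives
\begin{equation}\label{sobolev}
\min_{\zeta_0\in\R}\|\zeta-\zeta_0\|_0\le C\int_M|d\zeta|\,dA_g .
\end{equation}
Let $D$ denote the connection $\nabla+i\alpha$ on $L$, and also its dual on $L^*$. The operator $D^{0,1}$ has bounded coefficients, so it defines a holomorphic structure on $L^*$ whose holomorphic sections lie in $W^{1,p}$ for all $p<\infty$. By the Riemann--Roch theorem, these sections form a space $\mathcal H$ of complex dimension at least $\gamma+1$.

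\medskip\noindent\emph{Step 1: a bounded potential for $\alpha$.}
Let $v$ solve $d{*}dv=d\alpha$. It is continuous, and
\begin{equation}\label{weakv}
\int d\zeta\wedge*dv=\int d\zeta\wedge\alpha\qquad\text{for all }\zeta\in W^{1,2}(M).
\end{equation}
In particular $\|dv\|\le\|\alpha\|\le C$. Cover $F$ by finitely many fixed coordinate discs whose doubles lie in $O$. There \eqref{weakv} is a uniformly elliptic equation in divergence form with bounded data. By the local boundedness estimate \cite[Theorem 8.17]{GT} and the Poincar\'e inequality, $v$ has oscillation at most $C$ on each disc. So $v(F)$ has measure at most $C$.

Suppose that the interval $v(M)$ contained an open interval $J$ disjoint from $v(F)$. The truncation of $v$ to $J$ would be nonconstant, but using it as $\zeta$ in \eqref{weakv} shows that its differential vanishes. Hence $v$ has oscillation at most $C$ on all of $M$.

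\medskip\noindent\emph{Step 2: choice of a section.}
For $X\in\mathcal H\setminus\{0\}$ define $V:M\to[0,\infty]$, a cutoff function $\chi$ and a scalar $(1,0)$-form $h$ by
$$e^{-V}=\frac{|X|e^v}{\max_M|X|e^v},\qquad\chi=\min\{1,(N+1-V)^+\},\qquad h=X\theta^{1,0}.$$
Let $\eta_1,\dots,\eta_\gamma$ be a basis of the holomorphic $1$-forms on $(M,g)$. The map $X\mapsto(\int\chi^2\bar h\wedge\eta_j)_j\in\C^\gamma$ is continuous and odd on the unit sphere of $\mathcal H$, which has dimension at least $2\gamma+1$. By the Borsuk--Ulam theorem we can fix $X\neq0$ with
\begin{equation}\label{orth}
\int\chi^2\,\bar h\wedge\eta_j=0,\qquad j=1,\dots,\gamma .
\end{equation}
By Step 1 we may rescale $X$ so that $C^{-1}e^{-V}\le|X|\le Ce^{-V}$.

Away from the zeros of $X$, write $D=d+i(\sigma-\alpha)$ in a local unitary frame of $L^*$, where $\sigma$ is the connection form of $\nabla$. Holomorphy of $X$ gives $d{*}d\log|X|=d\sigma-d\alpha$. Hence $d{*}dV=-d\sigma$, and so $|d{*}dV|\le C\,dA_0$. In particular $V$ is $C^1$ where it is finite, and $\chi$ is Lipschitz.

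Put $m(s)=\Area_0\{V<s\}$ and $n(s)=\Area_g\{V<s\}$. For $0<s<s'$, testing the equation for $V$ with $\zeta=\min\{(s'-V)^+,s'-s\}$ gives
\begin{equation}\label{band}
\|d\zeta\|^2\le C(s'-s)\,m(s').
\end{equation}
In particular, $\|d\chi\|\le C$.

Let $T=\{V<N\}$ and $\delta=\Area_0(M\setminus T)$. If $s'\le N$, then $\zeta$ equals $s'-s$ on $\{V<s\}$ and vanishes off $T$. By \eqref{sobolev}, \eqref{band} and the Cauchy--Schwarz inequality,
$$(s'-s)^2\,m(s)\,\delta\le C(s'-s)\,m(s')\,\big(n(s')-n(s)\big).$$
Letting $s'\to s$ we get $\delta\le Cn'(s)$ for almost every $s\in(0,N)$. Therefore
\begin{equation}\label{delta}
N\delta\le C\Area_g(T).
\end{equation}
(A related two-dimensional phenomenon is the boundedness of solutions of elliptic equations with merely integrable coefficients; see \cite{BS}.) Since $\chi=1$ on $T$, it only remains to bound
$$A=\int_M\chi^2\,dA_g .$$

\medskip\noindent\emph{Step 3: an estimate along level curves.}
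Let $\varphi$ be a smooth complex function such that $\psi=\bar\partial\varphi$ has compact support in $\{\chi>0\}$ and $\|\psi/\chi\|\le1$. We claim that, for some constant $\varphi_0$,
\begin{equation}\label{phi}
\|\varphi-\varphi_0\|_0\le C(1+\sqrt A).
\end{equation}
It suffices to treat $u=\operatorname{Re}\varphi$. Let $\Gamma$ be a component of a regular level set of $u$. We have $|d\operatorname{Im}\varphi-*du|\le2|\psi|$, and $d\operatorname{Im}\varphi$ has zero integral over the closed curve $\Gamma$. Thus $\int_\Gamma|du|\le2\int_\Gamma|\psi|$, and by the Cauchy--Schwarz inequality
\begin{equation}\label{curve}
\int_\Gamma|du|\le4\int_\Gamma\frac{|\psi|^2}{|du|}.
\end{equation}
In particular, $\Gamma$ meets $\{\chi>0\}$.

On the union of the regular level sets, let $\hat\chi>0$ be the continuous function that equals $\max_\Gamma\chi$ on each such $\Gamma$. Outside this union, $du=0$ almost everywhere by Sard's theorem. Dividing \eqref{curve} by $\hat\chi^2$ and using the coarea formula, we obtain
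\begin{equation}\label{weighted}
\|du/\hat\chi\|\le2\|\psi/\chi\|\le2 .
\end{equation}

Call a regular value \emph{bad} if $\chi<\hat\chi/2$ at some point of its level set. For almost every bad value, the integral of $|d\chi|/\hat\chi$ over the level set is at least $1/2$. By the coarea formula, the set of bad values has measure at most
$$2\int\frac{|d\chi|\,|du|}{\hat\chi}\,dA_g\le4\|d\chi\|\le C .$$
Let $\mathcal G$ be the set of the remaining regular values, and put $\tilde u=\int_0^u\mathbf 1_{\mathcal G}(\tau)\,d\tau$. Then $\tilde u$ is Lipschitz and $|u-\tilde u|\le C$. Moreover, by \eqref{weighted},
$$\int|d\tilde u|\,dA_g=\int_{\{u\in\mathcal G\}}|du|\,dA_g\le2\int\chi\,\frac{|du|}{\hat\chi}\,dA_g\le4\sqrt A .$$
Now \eqref{phi} follows from \eqref{sobolev}.

\medskip\noindent\emph{Step 4: duality.}
With $\varphi$ as above, put $Z=(\varphi-\varphi_0)X$. Then $D^{0,1}Z=X\psi$ and $\|Z\|_0\le C(1+\sqrt A)$. Integration by parts shows that $\|\nabla^{1,0}Z\|^2-\|\nabla^{0,1}Z\|^2$ is, up to sign, the integral of $|Z|^2$ against the curvature form of $\nabla$. Also $\|\alpha Z\|\le C\|Z\|_0$, by the hypothesis on $g$ in $O$. Hence
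$$\|D^{1,0}Z\|\le\|X\psi\|+C\|Z\|_0\le C(1+\sqrt A).$$
The equation for $\theta$ gives $\int DZ\wedge\theta=0$. Separating types,
\begin{equation}\label{dual}
\Big|\int\psi\wedge h\Big|=\Big|\int D^{1,0}Z\wedge\theta^{0,1}\Big|\le C\varepsilon(1+\sqrt A).
\end{equation}

Consider the Hilbert space of $(0,1)$-forms on $\{\chi>0\}$ with norm $\|\psi/\chi\|$. The conditions $\int\psi\wedge\eta_j=0$ define a closed subspace of finite codimension. The smooth compactly supported elements of this subspace are therefore dense in it, and they are $\bar\partial$-exact on $M$ by Serre duality. So \eqref{dual} holds on the unit ball of the subspace.

By \eqref{orth}, the form $\chi^2\bar h$ belongs to this subspace. It follows that $\|\chi h\|\le C\varepsilon(1+\sqrt A)$. Since $|X|\ge C^{-1}e^{-N}$ where $\chi>0$,
$$A\le\Lambda+\|\chi\,\theta^{1,0}\|^2\le\Lambda+Ce^{2N}\varepsilon^2(1+A).$$
If $Ce^{2N}\varepsilon^2\le1/2$, then $A\le2\Lambda+1$. Together with \eqref{delta}, this proves the theorem.
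\end{proof}

\section{The integral inequality}\label{s4}

We now prove Theorem \ref{integral}. Let $B=S-c\,\mathrm{Id}$, whose eigenvalues are $a$ and $-b$. Let $L_G$ be $TG$ with the \emph{opposite} orientation, regarded as a Hermitian line bundle with the Levi-Civita connection.

For each constant $s$, the $L_G$-valued form $B-s\,\mathrm{Id}$ is closed. The map $B:TG\to L_G$ preserves orientation where $a,b>0$. Its complex linear part is the traceless part of $S$, which is the Hopf differential up to the usual identification.

\medskip\noindent\emph{Passing to a closed surface.}
If $\partial G=\emptyset$, take $M=G$, $L=L_G$, $F=O=\emptyset$ and $\theta_s=B-s\,\mathrm{Id}$.

Otherwise, let $M$ be a closed connected surface containing two disjoint, equally oriented copies of $G$. Choose a closed collar of $\partial G$ on which $a,b>0$, and a smooth isomorphism $B_1:TG\to L_G$ uniformly close to $B$ on it. Use $B_1$ to glue $L_G$, over each copy, to the tangent bundle of the rest of $M$. Call the resulting bundle $L$.

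Extend $I$, the Hermitian metric and the connection by a partition of unity, changing them only in the collars. The connection remains admissible. For small $s\ge0$, define $\theta_s$ as $B-s\,\mathrm{Id}$ in the copies of $G$ minus the collars, as the identity outside the copies, and as $\rho(B-s\,\mathrm{Id})+(1-\rho)B_1$ in the collars, where $\rho$ is a smooth cutoff function.

Then $d^\nabla\theta_s$ is uniformly bounded and supported in a fixed compact set $F$. On a fixed neighborhood $O$ of $F$, $\theta_s$ is an orientation preserving isomorphism with uniform bounds on it and on its inverse. Where $\theta_s$ is invertible, $\alpha\mapsto i\alpha\wedge\theta_s$ is an isomorphism from real $1$-forms onto $L$-valued $2$-forms. Hence
$$d^\nabla\theta_s+i\alpha_s\wedge\theta_s=0$$
for uniformly bounded real forms $\alpha_s$ that vanish off $F$.

\medskip\noindent\emph{The degree.}
Let $\gamma$ be the genus of $M$. The complex linear part of $\theta_0$ is a section of a line bundle of degree $2\gamma-2+\deg L$, and it vanishes only at the umbilical points. If $G$ is closed and has positive index, this degree is $-4$. If $G$ has boundary, the degree is $-4$ times the index of $G$, so it is at most $-2$ when the index is positive. In both cases $\deg L\le-2\gamma$.

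If instead $U$ has an interior point, then $\theta_0$ vanishes on a disc. We modify $L$ and $\nabla$ inside this disc so that $\deg L\le-2\gamma$. This does not affect the equation for $\theta_0$, which is the only form used in part 1.

\medskip\noindent\emph{The metrics.}
For small $t>0$, put $\theta=\theta_0/t$ in part 1 and $\theta=\theta_t/t$ in part 2. Take the quadratic form $|\theta(\cdot)|^2$ and replace each of its eigenvalues $\mu$ with respect to $I$ by $\max(\mu,1)$. This defines a continuous metric $g\ge I$. On $O$, the ratio of its eigenvalues is bounded independently of $t$.

Let $E$ consist of the copies of $\{\min(a,b)<t\}$ in part 1, and of $\{a<2t\}$ in part 2. Off $E$, the map $\theta:(TM,g)\to L$ is an orientation preserving isometry, so $\theta^{0,1}=0$ and $|\theta^{1,0}|=\sqrt2$.

In part 1, write $\lambda=\max(a,b)$. On $E$ we have $dA_g=\max(1,\lambda/t)\,dA$ and $|\theta|^2\le2\min(1,\lambda/t)^2$. Therefore
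$$\|\theta^{0,1}\|^2\le\frac2t\int_E\lambda\,dA,\qquad\Area_g(E)\le\int_E\Big(1+\frac\lambda t\Big)dA .$$
In part 2, the eigenvalues of $B-t\,\mathrm{Id}$ are $a-t$ and $-(b+t)$. On $E$ we have $dA_g=(1+b/t)\,dA$ and $|\theta|^2\le2$. Therefore
$$\|\theta^{0,1}\|^2\le2\Area_g(E)=2\int_E\Big(1+\frac bt\Big)dA ,$$
and the $I$-area of $E$ tends to zero with $t$, because $\{a=0\}$ has zero area.

\medskip\noindent\emph{Conclusion.}
Suppose that the lower limit in question is zero. Then, along a sequence $t\to0$, $\|\theta^{0,1}\|$ tends to zero and $\Area_g(E)$ stays bounded. Fix a smooth metric $g_0\le I/2$. For each $t$, replace $g$ by a smooth metric so close to it that these properties persist, $g\ge g_0$, and $|\theta^{1,0}|\ge1$ off $E$. For a fixed $\Lambda$ and any $N$, Theorem \ref{estimate} then applies to all small $t$ in the sequence.

Since the pair is not totally umbilical, there is a fixed open set $W\subset M$ on which $dA_g\ge(\delta/t)\,dA_0$, for some $\delta>0$ and all small $t$. Choose $N$ with $C/N<\frac12\Area_0(W)$. Then
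$$C\ge\Area_g(T\cap W)\ge\frac{\delta}{2t}\Area_0(W),$$
which is false for small $t$. This proves Theorem \ref{integral}.\hfill$\Box$

\section{Applications and sharpness}\label{s5}

We begin with surfaces in space forms, for which Theorem \ref{main} gives the following.

\begin{corollary}
A $C^2$ immersed sphere in $\R^3$, $\mathbb S^3$ or $\mathbb H^3$ that satisfies the hypothesis of Theorem \ref{main} is a round sphere.
\end{corollary}

The Osgood condition cannot be weakened, even for smooth embedded surfaces. The next result is a quantitative version of the examples in the appendix of \cite{GMT}.

\begin{theorem}\label{rotational}
Let $c>0$, and let $\omega(t)\ge t$ be a modulus that is not Osgood. There is a smooth embedded non-round sphere in $\R^3$ with $0\le a\le b\le\omega(a)$. There is also a smooth immersed one with $0\le b\le a\le\omega(b)$.
\end{theorem}

\begin{proof}
Put $\K(\tau)=e^\tau\omega(e^{-\tau})\ge1$. Then $\int^\infty d\tau/\K<\infty$, and $\K(\tau+s)\le e\K(\tau)$ for $0\le s\le1$. Given a smooth probability density $\eta$ supported in $(0,1)$, the function
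$$\ell(\tau)=\frac1{\tau^2}+e\int_0^1\frac{\eta(s)}{\K(\tau+s)}\,ds,\qquad\tau\ge1,$$
is integrable, has bounded derivatives of every order, tends to zero, and satisfies $\ell\ge1/\K$. So there is a smooth function $\kappa$ on $\R$ with $1\le\kappa\le\K$, equal to $1$ for $\tau\le0$ and to $1/\ell$ for large $\tau$. All its derivatives grow at most polynomially.

Define $\beta(\rho)$ for $0<\rho<1$ by
$$\beta=e^{-\tau},\qquad\log\rho=-\int_\tau^\infty\frac{ds}{1+\kappa(s)},$$
and put $\beta=0$ for $\rho\ge1$. Since $\rho\,\partial_\rho=(1+\kappa)\partial_\tau$, the function $\beta$ is smooth. Moreover, $\beta^*=-(\rho\beta)'=\kappa\beta$ satisfies $\beta\le\beta^*\le\omega(\beta)$, and $\beta=C_0\rho^{-2}$ for small $\rho$, with $C_0>0$.

For small $r_0>0$, consider the rotational graph $z=z(r)$, $r\le1/c$, with
$$\frac{z'}{\sqrt{1+z'^2}}=p(r):=r\big(c\pm\beta(r/r_0)\big).$$
Its principal curvatures are $p/r=c\pm\beta$ and $p'=c\mp\beta^*$. For $r\ge r_0$ it lies on a sphere of radius $1/c$, and we complete it with the upper hemisphere.

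As $r$ decreases from $r_0$, we have $|p|=O(r_0)$ until the region where $p=cr\pm C_0r_0^2/r$ is reached. There the surface is a Delaunay surface, and we continue it up to its neck, where $|p|=1$ for the first time. Reflection in the horizontal plane of the neck produces a smooth sphere with the required curvatures. For the upper sign $p>0$, so the height is monotone along the profile and the sphere is embedded.
\end{proof}

Next we consider Weingarten pairs, with no differentiability assumption on the relation.

\begin{theorem}\label{weingarten}
Let $f$ be an increasing homeomorphism of $[0,\infty)$, and consider the Codazzi pairs on the sphere that satisfy $k_1\ge c$ and $c-k_2=f(k_1-c)$.
\begin{enumerate}
\item All of them are totally umbilical if and only if
\begin{equation}\label{two}
\int_0^1\frac{dt}{f(t)}=\int_0^1\frac{dt}{f^{-1}(t)}=\infty .
\end{equation}
\item For every $f$, each of them has an umbilical set of positive area.
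\end{enumerate}
\end{theorem}

For example, if $f(t)=t\log^q(1/t)$ near $0$, Hopf's theorem holds exactly when $|q|\le1$.

\begin{proof}
A modulus with $\omega(t_n)\le t_n$ for a sequence of positive numbers $t_n\to0$ is Osgood, because $\int_0^{t_n}dt/\omega\ge1$ for all $n$.

Assume \eqref{two} and put $\omega=\max(f,f^{-1})$. If the positive fixed points of $f$ accumulate at $0$, then $\omega$ is Osgood by this observation. Otherwise $\omega$ coincides near $0$ with $f$ or with $f^{-1}$, and is again Osgood. So Theorem \ref{main} applies.

Conversely, suppose that \eqref{two} fails. Changing $(II,c)$ to $(-II,-c)$ interchanges $f$ and $f^{-1}$, so we may assume that $f$ is not Osgood. Define $\beta(r)=0$ for $r\ge1$, and
$$\int_0^{\beta(r)}\frac{dt}{t+f(t)}=-\log r$$
for $r<1$ close to $1$. Then $\beta$ is $C^1$ and $(r\beta)'=-f(\beta)$.

Take a smooth rotational metric $ds^2+r(s)^2d\vartheta^2$ on the sphere with a shallow neck $|s|<s_0$, on which $r<1$ is close to $1$, and with $r(\pm s_0)=1$. On the neck, let the parallels and meridians be lines of curvature with curvatures $c+\beta(r)$ and $c-f(\beta(r))$, respectively. Put $II=cI$ elsewhere. The Codazzi equation reduces to $(r\beta)'=-f(\beta)$, so this pair is a counterexample.

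For the second part, the initial observation shows that one of $f,f^{-1}$ is always Osgood, and we may assume that it is $f$. We have $b=f(a)$ and $U=\{a=0\}$. If $U$ had zero area, Lemma \ref{osgood} would contradict the second part of Theorem \ref{integral}.
\end{proof}

\begin{remark}
Suppose that \eqref{two} fails, $c\neq0$, and $f(t)=t$ for large $t$. Then $\beta=C_0r^{-2}$ for small $r$, and the construction of Theorem \ref{rotational} gives a $C^2$ immersed counterexample in $\R^3$.
\end{remark}

To finish, we allow different moduli on the two sides of the line $a=b$.

\begin{theorem}\label{twosided}
Let $\omega_1,\omega_2$ be moduli such that $\omega_i(t)/t$ is nonincreasing and at least $1$. The inequalities
\begin{equation}\label{region}
0\le a\le\omega_1(b),\qquad0\le b\le\omega_2(a)
\end{equation}
force every Codazzi pair on the sphere to be totally umbilical if and only if $\omega_1+\omega_2$ is Osgood. When it is not, there is a smooth counterexample.
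\end{theorem}

Write $\K_i(\tau)=e^\tau\omega_i(e^{-\tau})$, which is nondecreasing. Both $\omega_i$ can be Osgood while their sum is not. To see this, start from $\K_1=\K_2=\tau^2$ at some $\tau\ge2$. Keep one of them constant until $\int d\tau/\K_i$ has increased by $1$, while the other follows $\tau^2$. Let the first catch up at the rate $\K_i'=\K_i$, interchange the roles, and repeat.

\begin{proof}
Sufficiency follows from Theorem \ref{main}. Assume that $\omega_1+\omega_2$ is not Osgood. If one $\K_i$ is bounded, the other modulus is not Osgood, and Theorem \ref{rotational} gives a counterexample; for abstract pairs the value of $c$ is irrelevant. So we suppose that both $\K_i$ tend to infinity.

\medskip\noindent\emph{Step 1: a family of Hessians.}
Use polar coordinates $(r,\vartheta)$ in the Euclidean plane, and put $x=\log r\ge0$. Suppose that $y$ and $\kappa_1,\kappa_2\ge1$ are smooth functions of $x$ with
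\begin{equation}\label{kappa}
\kappa_1-\kappa_2=\sinh y-y',\qquad(\sqrt{\kappa_1}-\sqrt{\kappa_2})^2\le1+\cosh y .
\end{equation}
Define $R$ and $P$ by
$$\frac{R'}R=-\frac{\kappa_1e^y+\kappa_2}{1+e^y},\qquad R(0)=1,\qquad P=R\tanh\frac y2 .$$
The first equation in \eqref{kappa} gives $P-P'-R'=\kappa_1(R+P)$ and $P-P'+R'=-\kappa_2(R-P)$.

Let $B$ be the Hessian of $u_0(x)+u_1(x)\cos\vartheta$, where $u_0'=-P$ and $u_1'-u_1=-R$. It satisfies the Codazzi equation. Put $X=(R+P)\cos^2(\vartheta/2)$ and $Y=(R-P)\sin^2(\vartheta/2)$. In the orthonormal polar frame,
$$r^2B=\begin{pmatrix}P-P'-R'\cos\vartheta&R\sin\vartheta\\R\sin\vartheta&-P-R\cos\vartheta\end{pmatrix}=\begin{pmatrix}\kappa_1X-\kappa_2Y&R\sin\vartheta\\R\sin\vartheta&Y-X\end{pmatrix}.$$
Since $R^2\sin^2\vartheta=2(1+\cosh y)XY$, the inequality in \eqref{kappa} gives
$$\Delta^2:=-\det(r^2B)\ge(\sqrt{\kappa_1}X-\sqrt{\kappa_2}Y)^2+(1+\cosh y)XY>0 .$$
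Thus $|\sqrt{\kappa_1}X-\sqrt{\kappa_2}Y|$ and $|\sqrt{\kappa_1}-\sqrt{\kappa_2}|\min(X,Y)$ are at most $\Delta$. Consequently $\sqrt{\kappa_1}(X-Y)^+$ and $\sqrt{\kappa_2}(Y-X)^+$ are at most $2\Delta$, and
$$\kappa_1X-\kappa_2Y\le\kappa_1(X-Y)^++(\kappa_1-\kappa_2)^+\min(X,Y)\le4\sqrt{\kappa_1}\,\Delta .$$
So $\operatorname{tr}(r^2B)\le6\sqrt{\kappa_1}\Delta$, and by symmetry $\operatorname{tr}(r^2B)\ge-6\sqrt{\kappa_2}\Delta$. The eigenvalues $a>0>-b$ of $B$ therefore satisfy
\begin{equation}\label{ratio}
a/b\le49\kappa_1,\qquad b/a\le49\kappa_2 .
\end{equation}

\medskip\noindent\emph{Step 2: choice of the parameters.}
For $n\ge1$, let
$$\tau_n=1+\inf\{\tau\ge0:\max(\K_1,\K_2)(\tau)\ge49\cdot4^{n+2}\},$$
and choose $i_n\in\{1,2\}$ with $\K_{i_n}(\tau_n)\ge49\cdot4^{n+2}$. The convergence of $\int^\infty d\tau/\max(\K_1,\K_2)$ implies $\sum4^{-n}\tau_n<\infty$.

Near $x=0$ take $y=0$ and $\kappa_1=\kappa_2=1$. We then alternate transitions and plateaus. The $n$-th plateau has length $2\cdot4^{-n}(\tau_{n+1}+n^2)$. On it,
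$$(\kappa_1,\kappa_2,\sinh y)=\begin{cases}(1+4^n,\,1,\,4^n)&\text{if }i_n=1,\\(1,\,1+4^n,\,-4^n)&\text{if }i_n=2.\end{cases}$$
There $R'/R\le-4^n/2$, so $R\le\exp(-\tau_{n+1}-n^2)$ after this plateau.

During the transition to plateau $n+1$, we move $y$ monotonically with $|y'|\le2^n$, and $d=\kappa_1-\kappa_2$ is determined by \eqref{kappa}. The quantity $(\sqrt{\kappa_1}-\sqrt{\kappa_2})^2$ is bounded both by $|d|$ and by $d^2/(\kappa_1+\kappa_2)$. There are two cases.
\begin{itemize}
\item If $i_{n+1}=i_n$, keep the smaller $\kappa_i$ equal to $1$. Then $|d|\le|\sinh y|$.
\item If $i_{n+1}\ne i_n$, or if $n=0$, first keep $y$ fixed and raise both $\kappa_i$ equally until their sum is $4^{n+2}$. Then move $y$, keeping this sum. Finally, lower both $\kappa_i$ equally with $y$ fixed. While $y$ is fixed, $|d|=|\sinh y|$. While it moves, $|d|\le5\cdot4^n$ and $d^2\le2\sinh^2y+2\cdot4^n\le4^{n+2}\cosh y$.
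\end{itemize}
In both cases \eqref{kappa} holds and $1\le\kappa_i\le4^{n+2}$.

Using rescalings of a fixed cutoff function, the transition can be made of length $O((n+1)2^{-n})$, with each derivative of $y$ and $\kappa_i$ growing at most exponentially in $n$. All the lengths add up to a finite number $x_*$. Because of the factor $e^{-n^2}$ in the bound for $R$, the tensor $B$ extends smoothly by zero to $x\ge x_*$.

For large $n$, on plateau $n+1$ and on the transition before it, we have $a,b\le C4^nR\le e^{-\tau_{n+1}}$. There, either $\kappa_i=1$ or $i\in\{i_n,i_{n+1}\}$. In both cases $49\kappa_i\le\K_i(\tau_{n+1})$, so \eqref{ratio} implies \eqref{region}.

After multiplying $B$ by a small positive constant, \eqref{region} also holds on the remaining compact annulus, since $\K_i\to\infty$. It persists on the rest, since the $\K_i$ are nondecreasing.

\medskip\noindent\emph{Step 3: the sphere.}
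Near $r=1$, the tensor $B$ is a positive multiple of $\operatorname{Re}(d\zeta^2/\zeta^3)$, where $\zeta=re^{i\vartheta}$. The quadratic differential $dz^2/(z^4-1)$ on the Riemann sphere has four simple poles and no zeros. Each pole has a local coordinate $\xi$ in which the differential is $d\xi^2/\xi$. Put $\zeta=\epsilon/\xi$ with $\epsilon>0$ small. The differential becomes $\epsilon\,d\zeta^2/\zeta^3$ on four disjoint discs $\{|\zeta|>1/2\}$.

Choose a smooth conformal metric $I$ on the sphere that equals $|d\zeta|^2$ near the four annuli $1\le|\zeta|\le e^{x_*}$. The real part of a holomorphic quadratic differential is a traceless Codazzi tensor for any conformal metric. Hence a positive multiple of $\operatorname{Re}(dz^2/(z^4-1))$, continued on each disc $\{|\zeta|\ge1\}$ by the tensor of Step 2, is a smooth nonzero Codazzi tensor $B$ on the sphere. Outside the discs we have $a=b$. The pair $(I,cI+B)$ therefore satisfies \eqref{region} and is not totally umbilical.
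\end{proof}

This last example is an abstract Codazzi pair. We do not know whether it has an analogue among immersed spheres in $\R^3$.

\end{document}
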